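\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\bd}{\partial}
\newcommand{\vs}{\vspace{6pt}}
\newcommand{\bit}{\itshape\bfseries}

\begin{document}

\title{Smooth Rays and Monotone Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petersen and Zakeri proved that a smooth external ray lands at every repelling
or parabolic periodic point in a non-degenerate component of a disconnected
polynomial filled Julia set. We give a short proof which makes no use of broken
rays. The smooth ray is obtained directly from a fixed point of an increasing
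function of one real variable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a polynomial with connected Julia set, Douady's classical landing theorem
provides a periodic external ray landing at any given repelling or parabolic
periodic point \cite[\S 18]{M}. When the Julia set is disconnected, some gradient
lines of the Green's function run into critical points on their way down from
$\infty$, and can be continued only as broken rays. Levin and Przytycki \cite{LP}
showed that a landing ray still exists if broken rays are admitted. They also
showed that it is periodic if the component of the filled Julia set containing
the point is non-degenerate, that is, not a singleton. Petersen and Zakeri
\cite{PZ2} then discovered that in this case the ray can be chosen unbroken: \vs

\noindent
{\bf Main Theorem.} {\it Suppose $z_0$ is a repelling or parabolic periodic point
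of a polynomial $P$ whose filled Julia set $K_P$ is disconnected, and suppose the
component $K$ of $z_0$ in $K_P$ is non-degenerate. Then some {\em smooth}
external ray of $P$ lands at $z_0$.} \vs

The proof in \cite{PZ2}, the only earlier one we know of, starts with a ray
supplied by \cite{LP}. If this ray is broken, the rays that merge with it converge
to a new periodic ray, and the step is repeated. To see that each new ray lands at
$z_0$ and that the process stops, the authors use their correspondence \cite{PZ1}
between the rays accumulating on $K$ and the rays of the straightened polynomial.
Correspondences of this kind are also established in \cite[\S 6]{BCLOS} and
\cite{L}. All of them allow broken rays. \vs

The purpose of this note is to construct the smooth ray in one step. Pass to a
suitable iterate of $P$, pull back an equipotential surrounding $K$, and return to
it along the gradient flow. On the universal cover this gives an increasing
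function $h$ with $h(x+d)=h(x)+1$, where $d\geq 2$ is the degree of $P$ near $K$.
Wherever the flow is obstructed by a critical point, $h$ is undefined and has a
jump. The graph of $h$ must pass from above the diagonal to below it, and it cannot
do so at a jump, because {\it all its jumps are upward}. So $h$ has a true fixed
point, which yields a fundamental arc of a smooth invariant ray. \vs

The argument needs neither broken rays nor any result of
\cite{BCLOS,L,LP,PZ1,PZ2}. What it borrows is the classical material collected in
Theorem~\ref{classical}, which is applied only to connected Julia sets. The idea of
studying rays through a polynomial-like restriction around $K$ comes from
\cite{LP}, and equipotentials around $K$ are compared by means of gradient lines in
\cite{PZ1}. The fixed point of $h$ is located by the supremum argument familiar
from the Knaster--Tarski theorem \cite{T}.

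\section{Preliminaries}\label{sec:prelim}

Our reference for the basic facts of polynomial dynamics is \cite{M}. \vs

\noindent
{\it Convention.} We take $P$ to be monic of degree $D\geq 2$. Passing to an
iterate changes neither $K_P$ nor the rays, and when we do so we keep the letters
$P$ and $D$.

\subsection{Field lines and smooth rays}\label{field}

The Green's function $G:\CC\to[0,+\infty[$ of $P$ is continuous and subharmonic,
vanishes exactly on $K_P$, is harmonic elsewhere, and satisfies $G\circ P=D\,G$.
Its values are called {\bit potentials}, and its critical points in $\CC\sm K_P$
are called {\bit singularities}. A {\bit field line} is an arc in $\CC\sm K_P$
which is everywhere tangent to $\nabla G$ and contains no singularity, not even as
an endpoint. A {\bit smooth ray} is a field line on which $G$ takes all positive
values. It {\bit lands} at $z_0$ if it tends to $z_0$ as the potential tends
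to $0$. \vs

Differentiating $G\circ P=D\,G$ gives $G_z(P(z))\,P'(z)=D\,G_z(z)$. Thus $P$ maps
field lines to field lines, and a lift of a field line under $P$ is a field line
provided that it avoids the critical points of $P$. \vs

For large $m$, the B\"ottcher coordinate is a conformal isomorphism
$B:\{G>m\}\to\{|\zeta|>e^m\}$ with $\log|B|=G$. Given $r>0$, choose $n$ so that
$D^nr>m$. Then
\begin{equation}\label{F}
F:=B\circ P^{\circ n}:\{G>m/D^n\}\to\{|\zeta|>e^m\}
\end{equation}
is a finite branched covering with $\log|F|=D^nG$. Hence in $\{G\geq r\}$ the
singularities are the finitely many critical points of $F$, and the field lines are
the arcs avoiding these points on which $\arg F$ is constant. In particular, all
but countably many potentials $s>0$ are {\bit regular}, in the sense that the
equipotential $\{G=s\}$ contains no singularity. Such an equipotential is a finite
union of disjoint smooth Jordan curves.

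\subsection{The flow between two equipotentials}\label{flow}

Fix regular potentials $0<r<s$. If the field line through a point $z\in\{G=r\}$
extends up to potential $s$, let $H(z)\in\{G=s\}$ be the point that it reaches.
Otherwise, call $z$ {\bit blocked}.

\begin{lemma}\label{jump}
Only finitely many points are blocked. If $H(z)$ has a limit as $z$ tends to
$u\in\{G=r\}$ through unblocked points, then $u$ is not blocked.
\end{lemma}

\begin{proof}
Take $F$ as in \eqref{F}. For all but finitely many $z\in\{G=r\}$, the radial
half-line from $F(z)$ to $\infty$ misses the critical values of $F$, and so lifts
to a field line starting at $z$. This proves the first assertion. \vs

Suppose $H(z)\to v$ as $z\to u$. As $r$ and $s$ are regular, there are open arcs
$\alpha\ni u$ and $\beta\ni v$ of the two equipotentials which $F$ maps
homeomorphically onto circular arcs of angle less than $\pi$. Choose unblocked
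points $z_1,z_2\in\alpha$ on opposite sides of $u$ with $H(z_1),H(z_2)\in\beta$.
The two field lines from $z_j$ to $H(z_j)$, together with the subarcs of $\alpha$
and $\beta$ joining their ends, form a Jordan curve $\Gamma$. The map $F$ sends
$\Gamma$ homeomorphically onto the union of two radial segments and the two short
circular arcs between them, which is the boundary of a closed annular sector
$\Sigma$. \vs

Thus the polynomial $P^{\circ n}$ maps $\Gamma$ homeomorphically onto the boundary
of the closed Jordan domain $B^{-1}(\Sigma)$. By the argument principle, it maps
the closed domain bounded by $\Gamma$ homeomorphically onto $B^{-1}(\Sigma)$, and
so has no critical point inside $\Gamma$. The radial segment which crosses $\Sigma$
from $F(u)$ therefore pulls back to a field line from $u$ to $\beta$.
\end{proof}

\subsection{The dynamics near $K$}\label{near}

We will use three classical results.

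\begin{theorem}\label{classical}
\mbox{}
\begin{enumerate}[leftmargin=*]
\item[(i)] {\rm (Straightening \cite[Chapter I]{DH})}
Let $f:U_1\to U_0$ be a proper holomorphic map of degree $d\geq2$ between bounded
simply connected domains with $\ov{U_1}\subset U_0$, and let $K_f$ be the set of
points whose orbits stay in $U_1$. There are a monic polynomial $Q$ of degree $d$
and a homeomorphism $\varphi$ between neighborhoods of $K_f$ and $K_Q$ such that
$\varphi(K_f)=K_Q$ and $\varphi\circ f=Q\circ\varphi$ near $K_f$. If $K_f$ contains
all critical points of $f$, it is connected. \vs

\item[(ii)] {\rm (Landing \cite[Theorem 18.11]{M})}
If $Q$ is a polynomial of degree at least $2$ with $K_Q$ connected, a periodic
external ray lands at each of its repelling or parabolic periodic points. \vs

\item[(iii)] {\rm (Snail Lemma \cite[Lemma 16.2]{M})}
Let $g$ be holomorphic near a fixed point with multiplier $\lambda$. If a path
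$\eta(t)$, $t\geq0$, avoids this point, converges to it, and satisfies
$g(\eta(t))=\eta(t+1)$, then $|\lambda|<1$ or $\lambda=1$.
\end{enumerate}
\end{theorem}

Part (iii) serves only to justify the well-known fact that a local topological
conjugacy between holomorphic maps takes a repelling or parabolic fixed point to a
repelling or parabolic one. Indeed, at such a point the local inverse of some
iterate admits a path $\eta$ as above, in a linearizing disk or a repelling petal,
and the conjugacy transports this path. \vs

Now let $z_0$ and $K$ be as in the Main Theorem. For $s>0$, denote by $V_s$ the
component of $\{G<s\}$ containing $K$. It is bounded, and simply connected by the
maximum principle, so $\bd V_s$ is a Jordan curve when $s$ is regular. We have
$\ov{V_s}\subset V_t$ for $s<t$. The intersection of the $\ov{V_s}$ is a continuum
in $K_P$ containing $K$, so it equals $K$. Hence any given neighborhood of $K$
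contains $\ov{V_s}$ for all small $s$.

\begin{lemma}\label{model}
After replacing $P$ by an iterate, we can find an integer $d\geq2$, an open set
$U\supset K$, a strip $S=\{0<\operatorname{Im}w<c\}$ and a map $p:S\to U\sm K$
inducing a homeomorphism $S/\ZZ\to U\sm K$, such that
\begin{align}
&P(p(w/d))=p(w) && \text{for all } w\in S, \label{conj}\\
&\lim_{n\to\infty}p(w/d^n)=z_0 && \text{locally uniformly in } S. \label{land}
\end{align}
\end{lemma}

\begin{proof}
We may assume $P(z_0)=z_0$, so that $P(K)\subset K$. Take $s$ so small that all
critical points of $P$ in $V_s$ lie in $K$. The restriction $f:V_s\to V_{Ds}$ of $P$
is proper. If it had degree $1$, its inverse would strictly contract the hyperbolic
metric of $V_{Ds}$. As $K$ is non-degenerate, $P(K)$ would then have larger
hyperbolic diameter than $K$, which is absurd. So Theorem~\ref{classical}(i) applies
and gives $Q$ and $\varphi$. Since $K\subset K_f\subset K_P$ and $K_f$ is connected,
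we have $K_f=K$. \vs

By Theorem~\ref{classical}(ii), a ray of $Q$ at some periodic angle $\theta$ lands
at $\varphi(z_0)$. Replace $P$ and $Q$ by the same iterate so that this ray is
fixed, and let $d=\deg Q$. The B\"ottcher coordinate $B_Q$ maps $\CC\sm K_Q$
conformally onto $\{|\zeta|>1\}$ and conjugates $Q$ to $\zeta\mapsto\zeta^d$. Hence
$$
\psi(w):=B_Q^{-1}\big(e^{2\pi i(\theta-w)}\big),\qquad \operatorname{Im}w>0,
$$
satisfies $Q(\psi(w/d))=\psi(w)$. For small $c$, set $p:=\varphi^{-1}\circ\psi$ on
$S$ and $U:=K\cup p(S)$. Only \eqref{land} remains to be checked. The holomorphic
functions $w\mapsto\psi(w/d^n)$ are uniformly bounded in $S$, and they converge to
$\varphi(z_0)$ for purely imaginary $w$ because the ray lands there. By Vitali's
theorem they converge to $\varphi(z_0)$ locally uniformly in $S$.
\end{proof}

\section{The Proof}\label{sec:proof}

Take $p:S\to U\sm K$ from Lemma~\ref{model}. Choose $s>0$ such that
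$\ov{V_s}\subset U$ and both $s$ and $r:=s/D$ are regular, and let $H$ be the map of
\S\ref{flow}. The Jordan curve $\bd V_s$ surrounds $K$, so $L:=p^{-1}(\bd V_s)$ is
the image of an embedding $\ell:\RR\to S$ with
$$
\ell(x+1)=\ell(x)+1,
$$
and $p^{-1}(V_s)$ is the part of $S$ below $L$. By \eqref{conj}, $G\circ p=r$ on the
curve $L/d$. This curve is therefore disjoint from $L$, and it lies below $L$ since
its lowest points do. The map
$$
z(x):=p(\ell(x)/d)
$$
induces an embedding of the circle $\RR/d\ZZ$, so it parametrizes a component of
$\{G=r\}$ contained in $V_s$. \vs

Let $E$ be the set of $x\in\RR$ for which $z(x)$ is blocked. By Lemma~\ref{jump}, it
is finite modulo $d$. For $x\notin E$, the field line from $z(x)$ to $H(z(x))$ stays
in $V_s\sm K$ until it ends on $\bd V_s$. It thus lifts under $p$ to an arc
$\gamma_x$ from $\ell(x)/d$ to a point of $L$, which we write as $\ell(h(x))$. The
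potential increases strictly along $\gamma_x$, so this arc is a crosscut of the
topological strip between $L/d$ and $L$. By uniqueness of field lines and of lifts,
these crosscuts are pairwise disjoint, so their ends occur in the same order on the
two sides. Moreover, $\gamma_{x+d}=\gamma_x+1$. We conclude that
$$
h:\RR\sm E\to\RR \ \text{ is increasing,}\qquad h(x+d)=h(x)+1.
$$

\begin{lemma}\label{fix}
There is an $a\in\RR\sm E$ with $h(a)=a$.
\end{lemma}

\begin{proof}
The function $h(x)-x/d$ is periodic and bounded. As $d\geq2$, it follows that
$h(x)>x$ near $-\infty$ and $h(x)<x$ near $+\infty$, so
$$
a:=\sup\{x\in\RR\sm E: h(x)>x\}
$$
is finite. Write $h(a^\pm)$ for the one-sided limits of $h$ at $a$. Since
$h(x)\leq x$ to the right of $a$, we have $h(a^+)\leq a$. By monotonicity the
supremum is then not attained, so $a$ is approached from the left by points with
$h(x)>x$. Therefore
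$$
a\leq h(a^-)\leq h(a^+)\leq a.
$$
Thus $H(z(x))=p(\ell(h(x)))$ has a limit as $x\to a$. Lemma~\ref{jump} shows that
$a\notin E$, and monotonicity gives $h(a)=a$.
\end{proof}

The arc $\gamma:=\gamma_a$ joins $\ell(a)/d$ to $\ell(a)$, so by \eqref{conj} the
field line $p(\gamma)$ joins $z(a)$ to $P(z(a))$. Consequently the arcs
$$
\ldots,\ \ p(\gamma/d^2),\ \ p(\gamma/d),\ \ p(\gamma),\ \ P(p(\gamma)),\ \
P^{\circ2}(p(\gamma)),\ \ \ldots
$$
fit end to end, and $P$ maps each onto the next. By \eqref{conj}, $P$ is locally
injective on $p(S/d)$ and so has no critical point there. It follows from
\S\ref{field} that all these arcs are field lines. Their union is a field line on
which $G$ takes every positive value, that is, a smooth ray. By \eqref{land},
applied to the compact set $\gamma$, this ray lands at $z_0$. The Main Theorem is
proved. \qed

\begin{remark}
In Lemma~\ref{model} we may start from any periodic ray of $Q$ landing at
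$\varphi(z_0)$. Its angle $\theta$ can be recovered from the resulting smooth ray,
along which $B_Q\circ\varphi$ tends to $e^{2\pi i\theta}$. So distinct periodic rays
of $Q$ landing at $\varphi(z_0)$ produce distinct smooth periodic rays of $P$
landing at $z_0$.
\end{remark}

\end{document}
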